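\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\FF{\mathbb{F}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\fm{\mathfrak{m}}
\def\cB{\mathcal{B}}
\def\cG{\mathcal{G}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\bar{\overline}
\def\tilde{\widetilde}
\def\Tr{\operatorname{Tr}}
\def\lcm{\operatorname{lcm}}
\def\ini{\operatorname{in}}

\begin{document}
\title[Computing the integral closure without Frobenius]{Computing the integral closure without~the~Frobenius~map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
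For a reduced affine algebra of rank $n$ over a Noether normalization, in characteristic zero or characteristic greater than $n$, we construct a descending chain of modules that reaches the integral closure in at most $\log_2n$ steps. The steps are given by a closed formula. In the remaining characteristics we prove that there is no formula of this kind.
\end{abstract}
\maketitle

Singh and Swanson~\cite{SS}, extending work of Leonard and Pellikaan~\cite{LP}, compute the integral closure of a reduced affine algebra $R$ of characteristic $p>0$ by a descending chain. They start with $\frac1DR$, for $D$ in the conductor, and at each step retain the elements whose $p$-th powers remain in the module. This becomes expensive as $p$ grows, and the method has been carried to characteristic zero by reduction modulo primes~\cite{Leonard}. The ascending algorithms~\cite{deJong,GLS,Vasconcelos} apply directly in characteristic zero. Their number of steps is bounded by a polynomial in the degree of a projective model~\cite{Vasconcelos}, and it is unbounded already for double covers of the line. Over $\ZZ$ and $k[x]$, the best complexity bounds we know are those of Poteaux and Weimann~\cite{PW}, which rest on iterated Newton polygons. Closed formulas are known for cyclic and cubic extensions and, by Tan and Zhang~\cite{TZ}, for trinomials $Y^n+aY+b$ and sufficiently general quartics and quintics. We know of none for arbitrary degree.

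We give a descending chain in which $p$-th powers are replaced by the derivatives of the defining polynomial. If that polynomial has degree $n$ and the characteristic is zero or exceeds $n$, the chain reaches the integral closure in at most $\log_2n$ steps, however bad the singularities are. We then show that a single formula of size polynomial in $n$ suffices. The restriction on the characteristic is necessary. For $0<p\le n$ no finite formula of this kind exists, and there are rings on which the Singh--Swanson chain is arbitrarily long and yet within two steps of optimal. Over $\ZZ$, the small primes cost only a number of further steps that is bounded in terms of $n$.

\section{The algorithm}

Let $A$ be a Noetherian normal domain with fraction field $K$, and let $F\in A[Y]$ be monic of degree $n\ge2$, with discriminant $\Delta\neq0$. Set
\[
R=A[y]=A[Y]/(F)\,,\qquad L=K\otimes_AR\,,
\]
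and let $\bar R$ be the integral closure of $R$ in $L$. Corollary~\ref{cor:affine} treats affine algebras that are not given in this form. Define $D_m\in R$ by
\[
F(y+T)=D_1T+D_2T^2+\dots+D_{n-1}T^{n-1}+T^n\,,
\]
and put $D=D_1=F'(y)$. The letter $P$ always denotes a height one prime of $A$, and $v_P$ its valuation.

For $u\in R$ with characteristic polynomial $T^n+c_1T^{n-1}+\dots+c_n$, set
\[
h_k(u)=u^k+c_1u^{k-1}+\dots+c_k\qquad\text{for }0\le k\le n-1\,.
\]
Let $\nu_P(u,k)$ be the ordinate at $k$ of the Newton polygon, that is, of the lower convex hull of the points $(j,v_P(c_j))$, where $c_0=1$. This number is finite whenever $h_k(u)\neq0$, by Lemma~\ref{lem:ore}; those $h_k(u)$ that vanish are ignored throughout. A \emph{word of length $e$} is a formal product
\[
g=h_{k_1}(D_{m_1})\cdots h_{k_e}(D_{m_e})\,,\qquad 1\le m_1<\dots<m_e\le n-1\,,\quad k_i\ge1\,.
\]
Its \emph{weight} at $P$ is $\nu_P(g)=\sum_i\nu_P(D_{m_i},k_i)$, and we attach to it the ideal
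\[
I_g=\{a\in A\mid v_P(a)\ge\nu_P(g)\text{ for each }P\}\,.
\]
The empty word is $1$, of weight $0$. Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $\mu\le n$ be a positive integer such that $F$ has no root of multiplicity greater than $\mu$ modulo any $P$; for example, $\mu=n$. Set $V_0=\frac1DR$ and, for $e\ge1$,
\[
V_e=\{f\in V_{e-1}\mid fg\in I_gV_0\text{ for each word $g$ of length }e\}\,.
\]
\begin{enumerate}
\item The $R$-modules $V_0\supseteq V_1\supseteq V_2\supseteq\cdots$ contain $\bar R$. They are algorithmically constructible when $A$ is a polynomial ring over $\ZZ$ or over a computable perfect field.

\item The chain is constant from $e=\lfloor\log_2\mu\rfloor$ on. For such $e$,
\[
NV_e\subseteq\bar R\,,\qquad\text{where }N=\lcm(1,\dots,\mu)^{\mu-1}\,.
\]
In particular, if $\mu!$ is a unit in $A$, then $V_e=\bar R$.
\end{enumerate}
\end{theorem}

The bound $\lfloor\log_2\mu\rfloor$ is attained; see Example~\ref{ex:sharp}.

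\begin{remark}
\label{rem:ideals}
In terms of ideals of $R$, the definition reads
\[
DV_e=\bigcap_g\,(I_gR:_Rg)\,,
\]
where $g$ runs over the words of length at most $e$. Suppose $A$ is one of the polynomial rings in~(1). By greatest common divisors and squarefree decompositions, one finds pairwise coprime squarefree elements $\pi_1,\dots,\pi_r$ such that each nonzero coefficient of the characteristic polynomials of $D_1,\dots,D_{n-1}$ is a unit times a product of their powers. The weight of $g$ takes a single value $\nu_l(g)$ on the primes dividing $\pi_l$, and $I_g$ is generated by $\prod_l\pi_l^{\lceil\nu_l(g)\rceil}$.
\end{remark}

For the proof, fix $P$ and extend $v=v_P$ to an algebraic closure $\bar K$ of $K$. Let $(O,\fm,\kappa)$ be the valuation ring of this extension, and $y_1,\dots,y_n\in O$ the roots of $F$. We identify $\bar K\otimes_KL$ with $\bar K{}^n$ by $f\mapsto(f(y_1),\dots,f(y_n))$, so that the trace is the sum of the coordinates. An element of $L$ is integral over $A_P$ precisely when it lies in $O^n$, and it belongs to $\bar R$ precisely when this holds for each $P$.

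Choose a uniformizer $\pi$ of $A_P$, and a compatible system of powers $\pi^r\in\bar K$ for $r\in\QQ$. For $u\in R$, set
\[
\cO(u)=\sum_kO\,\pi^{-\nu_P(u,k)}h_k(u)\,.
\]
The $h_k(u)$ are the quotients that occur in Ore's method, and their integrality after this scaling is known~\cite{EMN,GMN}. The multiplication rule used below is that of the order attached to a binary form~\cite{BM}.

\begin{lemma}
\label{lem:ore}
Let $u\in R$, and write $u_i=u(y_i)$.
\begin{enumerate}
\item If $\nu_P(u,k)=\infty$, then $h_k(u)=0$. The module $\cO(u)$ is an $O$-subalgebra of $O^n$.
\item If $u_i\neq u_j$, then there exists $(z_1,\dots,z_n)\in\cO(u)$ with
\[
v(z_i-z_j)=v(u_i-u_j)-\min\{v(u_i),v(u_j)\}\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h_k=h_k(u)$ and $\nu_k=\nu_P(u,k)$; thus $\nu_k$ is the sum of the $k$ smallest of the numbers $v(u_l)$. The characteristic polynomial $\chi$ of $u$ satisfies
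\begin{equation}
\label{eq:horner}
\chi(T)=(T-u)\sum_{k=0}^{n-1}h_kT^{n-1-k}\,.
\end{equation}

(1) By~\eqref{eq:horner}, the $i$-th coordinate of $h_k$ is, up to sign, the $k$-th elementary symmetric function of the $u_l$ with $l\neq i$. Its valuation is therefore at least $\nu_k$. This gives the first assertion, and shows that $1\in\cO(u)\subseteq O^n$.

Put $h_k=0$ for $k\ge n$, and $c_k=0$, $\nu_k=\infty$ for $k>n$. Then $h_{k+1}=uh_k+c_{k+1}$ for each $k\ge0$, and so
\[
h_ih_j=h_{i-1}h_{j+1}+c_ih_j-c_{j+1}h_{i-1}\qquad\text{for }1\le i\le j\,.
\]
Now $v(c_k)\ge\nu_k$, and $\nu_{i-1}+\nu_{j+1}\ge\nu_i+\nu_j$ by convexity. Induction on $i$ shows that $ah_ih_j\in\cO(u)$ for each $a\in\bar K$ with $v(a)+\nu_i+\nu_j\ge0$. Hence $\cO(u)$ is a ring.

(2) Since $\kappa$ is infinite, there exists $s\in\bar K$ with $v(s)=\min\{v(u_i),v(u_j)\}$ and $v(s-u_l)=\min\{v(s),v(u_l)\}$ for each $l$. Then $v(\chi(s))\le\nu_k+(n-k)v(s)$ for each $k$, so~\eqref{eq:horner} gives
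\[
z=\frac{s}{s-u}=\sum_{k=0}^{n-1}\frac{s^{n-k}}{\chi(s)}\,h_k\ \in\ \cO(u)\,.
\]
Finally, $z_i-z_j=s(u_i-u_j)/\big((s-u_i)(s-u_j)\big)$, and both factors of the denominator have valuation $v(s)$.
\end{proof}

The next lemma is a valuative form of Thom's lemma~\cite{CR}. The idea of telling roots apart by means of derivatives also underlies the $p$-adic cell decompositions of Cohen and Denef~\cite{Cohen,Denef}. We need the following quantitative version.

\begin{lemma}
\label{lem:thom}
Let $i\neq j$, and let $m$ be the number of indices $l$ such that $v(y_l-y_i)\ge v(y_j-y_i)$. Suppose $m\neq0$ in $K$. Then, for some $k$ with $1\le k\le n-1$,
\[
v\big(D_k(y_i)-D_k(y_j)\big)\le v(m)+\min\big\{v(D_k(y_i)),\ v(D_k(y_j)),\ v(\Delta)\big\}\,.
\]
If $m$ is a unit in $O$, one may take $k=m-1$.
\end{lemma}

\begin{proof}
Note that $m\ge2$. Set $t=y_j-y_i$ and $t_l=(y_l-y_i)/t$. For some nonzero $\lambda\in\bar K$, one has $F(y_i+tT)=\lambda G(T)$, where
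\[
G(T)=\prod_{v(t_l)\ge0}(T-t_l)\prod_{v(t_l)<0}(1-T/t_l)\,.
\]
Write $G(T)=\sum b_kT^k$ and $G(T+1)=\sum b'_kT^k$. These polynomials have coefficients in $O$, and modulo $\fm$ they are monic of degree $m$. Moreover,
\[
D_k(y_i)=\lambda t^{-k}b_k\qquad\text{and}\qquad D_k(y_j)=\lambda t^{-k}b'_k\,.
\]
For $k\ge1$ we also have $v(\lambda t^{-k})\le v(\lambda t^{-1}b_1)=v(D(y_i))\le v(\Delta)$. It is therefore enough to find $k$ with $1\le k\le n-1$ and $v(b'_k-b_k)\le v(m)$.

One has $b'_k-b_k=\sum_{l>k}\binom lkb_l$. In particular $b'_{m-1}-b_{m-1}\equiv m$ modulo~$\fm$, which settles the case where $m$ is a unit. In general, let $S(l,m)$ be the number of partitions of an $l$-element set into $m$ blocks. Counting partitions with one marked block gives $\sum_{k<l}\binom lkS(k,m-1)=mS(l,m)$, and hence
\[
\sum_{k=m-1}^{n-1}S(k,m-1)\,(b'_k-b_k)=m\sum_{l\ge m}S(l,m)\,b_l\,.
\]
The last sum is congruent to $1$ modulo $\fm$. Thus some $b'_k-b_k$ on the left has valuation at most $v(m)$.
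\end{proof}

We also use a standard fact about monomial bases; compare~\cite{FGS}.

\begin{lemma}
\label{lem:monomials}
A commutative algebra of dimension at most $d$ over a field, generated by $z_1,\dots,z_s$, is spanned by the monomials $z^\alpha$ with $\prod_l(\alpha_l+1)\le d$. Each such monomial involves at most $\log_2d$ of the generators.
\end{lemma}

\begin{proof}
The standard monomials for a monomial order form a basis that is closed under taking divisors, and $z^\alpha$ has $\prod_l(\alpha_l+1)$ divisors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Constructibility follows from Remark~\ref{rem:ideals}. By Euler's formula, $\Tr(y^j/D)$ is $0$ for $0\le j<n-1$ and is $1$ for $j=n-1$. Hence $V_0$ is the dual of the free $A$-module $R$ under the trace form, and
\[
IV_0=\{f\in L\mid\Tr(fR)\subseteq I\}
\]
for each ideal $I$ of $A$. Given $P$, let $\Lambda_e$ be the $O$-span of the elements $\pi^{-\nu_P(g)}y^jg$, for $j\ge0$ and $g$ a word of length at most $e$. Since $A=\bigcap_PA_P$, we obtain
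\begin{equation}
\label{eq:dual}
V_e=\{f\in L\mid\Tr(f\Lambda_e)\subseteq O\text{ for each }P\}\,.
\end{equation}
The module $\Lambda_e$ is the sum of the products
\[
O[y]\,\cO(D_{m_1})\cdots\cO(D_{m_d})\qquad\text{with }m_1<\dots<m_d\text{ and }d\le e\,.
\]
By Lemma~\ref{lem:ore} it lies in $O^n$, so $\bar R\subseteq V_e$.

\medskip

(2) Fix $P$, and consider the $O$-algebra
\[
\Lambda=\Lambda_{n-1}=O[y]\,\cO(D_1)\cdots\cO(D_{n-1})\,.
\]
We first show that $\Lambda_e=\Lambda$ for $e\ge\lfloor\log_2\mu\rfloor$. Group the roots of $F$ by their residues in $\kappa$. The corresponding factors of $F$ are comaximal in $O[Y]$, so $O[y]$ contains the idempotent $\varepsilon$ of each group. The module $\varepsilon\Lambda$ is finitely generated and torsion-free over the valuation ring $O$, hence free, and its rank is at most $\mu$. The $\kappa$-algebra $\varepsilon\Lambda/\fm\varepsilon\Lambda$ is generated by the images of $y$ and of elements of the rings $\cO(D_m)$. By Lemma~\ref{lem:monomials}, it is spanned by monomials involving at most $\lfloor\log_2\mu\rfloor$ of these generators. As each $\cO(D_m)$ is a ring, these monomials lie in $\Lambda_e$. Nakayama's lemma gives $\varepsilon\Lambda=\varepsilon\Lambda_e$, and summing over $\varepsilon$ proves the claim. By~\eqref{eq:dual}, the chain is constant from $\lfloor\log_2\mu\rfloor$ on.

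It remains to show that $NO^n\subseteq\Lambda$; then~\eqref{eq:dual} implies that $Nf\in O^n$ for each $f\in V_e$ and each $P$, so that $Nf\in\bar R$. We may assume that $N\neq0$ in $K$. Fix $i$, and let $j\neq i$. If $v(y_i-y_j)=0$, then $y-y_j\in\Lambda$ has $j$-th coordinate zero and $i$-th coordinate a unit. There are at most $\mu-1$ other indices $j$, and for each of these the integer $m$ of Lemma~\ref{lem:thom} is at most $\mu$. Lemmas~\ref{lem:thom} and~\ref{lem:ore}\,(2) then give $z\in\Lambda$ with
\[
v(z_i-z_j)\le v(m)\le v(\lcm(1,\dots,\mu))\,,
\]
and $z-z_j\in\Lambda$ has $j$-th coordinate zero. The product of these elements, one for each $j\neq i$, is supported on the $i$-th coordinate, where its valuation is at most $v(N)$. Hence $NO^n\subseteq\Lambda$.
\end{proof}

\begin{remark}
\label{rem:fewer}
If $\Delta\notin P$, then $O[y]=O^n$, so the conditions at $P$ hold on all of $V_0$. Thus only the primes containing $\Delta$ need be used in defining $I_g$. If $\mu!$ is a unit, the last assertion of Lemma~\ref{lem:thom} shows that the proof goes through using only the words in $D_1,\dots,D_{\mu-1}$.
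\end{remark}

\begin{remark}
\label{rem:basis}
Since $O$ is local, one may choose elements $b_1,\dots,b_n$ among the products $y^jg$, with $g$ of length at most $\log_2\mu$, such that the $\pi^{-\nu_P(b_l)}b_l$ form an $O$-basis of $\Lambda$; here $y^jg$ is given the weight of $g$. For any basis of this shape,
\begin{equation}
\label{eq:order}
\Lambda\cap L=\bigoplus_{l=1}^nA_P\,\pi^{-\lfloor\nu_P(b_l)\rfloor}b_l\,.
\end{equation}
This is a ring between $R_P+N\bar R_P$ and $\bar R_P$, and it equals $\bar R_P$ if $\mu!$ is a unit in $A_P$. Consequently, when $\mu!$ is a unit in $A$, the formula of Remark~\ref{rem:ideals} with the weights rounded \emph{down} computes the conductor of $R$.
\end{remark}

\begin{corollary}
\label{cor:affine}
Let $B$ be a reduced equidimensional ring, finitely generated over a computable perfect field of characteristic $p\ge0$, and of rank $n$ over a Noether normalization $A$. If $p=0$ or $p>n$, then $\bar B$ is computed by at most $\lfloor\log_2n\rfloor$ steps of the chain in Theorem~\ref{thm:main}.
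\end{corollary}

\begin{proof}
If $\dim B=0$ or $n=1$, then $B$ is normal. Otherwise $A$ is infinite, $B$ is torsion-free over $A$, and $K\otimes_AB$ is a product of field extensions of $K$ of degree at most $n$, which are separable. A general $A$-linear combination $y$ of the algebra generators of $B$ therefore has a characteristic polynomial $F\in A[Y]$ with nonzero discriminant. Then $R=A[y]$ and $B$ have the same integral closure.
\end{proof}

Any reduced affine algebra is handled by treating its equidimensional parts separately. When $0<p\le n$ one uses the chain of~\cite{SS}, so a $p$-th power map is never needed for $p$ larger than $n$.

\begin{remark}
\label{rem:mixed}
Suppose $A=\ZZ[x_1,\dots,x_d]$. Let $V$ be the last module of the chain, and $S=(V:_LV)$. Then $N\bar R\subseteq S\subseteq\bar R$, so $\bar R_P/S_P$ has length at most $nv_P(N)\le n^2\log_2n$ for each $P$. By~\eqref{eq:dual}, $V$ is the intersection of its localizations at the primes $P$. This property passes to $S$, to $J=\sqrt{NS}$, and to $(J:_LJ)$. By the Grauert--Remmert criterion~\cite{deJong}, replacing $S$ by $(J:_LJ)$ enlarges each $S_P$ that is not normal. Thus $\bar R$ is reached after at most $n^2\log_2n$ such replacements.
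\end{remark}

\section{Closed formulas and small characteristic}

Write $F=Y^n+a_1Y^{n-1}+\dots+a_n$. Each word is obtained by specializing a fixed polynomial in $\ZZ[a_1,\dots,a_n,Y]$. Thus, when $n!$ is a unit, Theorem~\ref{thm:main} is an explicit formula for $\bar R$ with $n^{O(\log n)}$ terms. It is natural to ask for a formula of polynomial size, and for one valid in every characteristic. The first exists and the second does not. For $u\in R$, set
\[
I_{u,k}=\{a\in A\mid v_P(a)\ge\nu_P(u,k)\text{ for each }P\}\,.
\]

\begin{theorem}
\label{thm:formula}
Fix $n\ge2$.
\begin{enumerate}
\item There is a set $\cU\subset\ZZ[a_1,\dots,a_n,Y]$ of fewer than $16n^8$ polynomials, of degree less than $2n^3$, such that for all $A$ and $F$ with $n!$ a unit in~$A$,
\[
D\bar R=\bigcap_{u\in\cU}\ \bigcap_{k=0}^{n-1}\big(I_{u,k}R:_Rh_k(u)\big)\,.
\]

\item Let $A$ be a discrete valuation ring of residue characteristic $p$, where $0<p\le n$, and let $\cG\subset A[a_1,\dots,a_n,Y]$ be any finite set. Then there exists $F$ of degree $n$ such that $D\bar R$ is not of the form
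\[
\bigcap_{g\in\cG}(J_gR:_Rg)
\]
for any nonzero ideals $J_g$ of $A$, and such that $\bar R$ is not generated as an $R$-module by $K$-multiples of elements of $\cG$.
\end{enumerate}
\end{theorem}

Unlike the words of Theorem~\ref{thm:main}, the set $\cU$ is not explicit. It depends on a random choice, made once for each $n$, that succeeds with probability at least $1-(3/4)^{n^3}$.

\begin{proof}[Proof of Theorem~\ref{thm:formula}\,\textup{(1)}]
Set $s=\lceil\log_2(8n)\rceil$. We claim that there is a list of $n^4$ tuples $(w_1,\dots,w_s)$ of vectors in $\{0,1\}^{n-1}$ such that each proper subgroup $H$ of $\ZZ^{n-1}$ contains fewer than $n^3$ of the tuples.

It suffices to consider subgroups $H$ generated by vectors in $\{0,1\}^{n-1}$. If $H$ has rank $r$, then $r$ independent such vectors in $H$ span a subgroup of index at most $r!$ in $H$, since this index divides their maximal minors. Hence $H$ is generated by at most $r+\log_2r!\le n^2$ such vectors, and there are at most $2^{n^3}$ subgroups to consider. A proper subgroup omits some standard basis vector, so it contains at most half of $\{0,1\}^{n-1}$. If all vectors are chosen uniformly and independently, the probability that the claim fails is thus at most
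\[
2^{n^3}\binom{n^4}{n^3}(8n)^{-n^3}\le(3/4)^{n^3}\,.
\]

Fix such a list. Let $C$ be the set of $\alpha\in\NN^s$ with $\prod_l(\alpha_l+1)\le n$. Then
\[
|C|\le\sum_{\alpha\in\NN^s}\frac{n^2}{\prod_l(\alpha_l+1)^2}=n^2\zeta(2)^s<16n^3\,.
\]
Let $\cU$ consist of the polynomials
\[
u_{\tau,w}=\prod_{m=1}^{n-1}(D_m+\tau\Delta)^{w(m)}\,,\qquad w=\alpha_1w_1+\dots+\alpha_sw_s\,,
\]
where $\tau\in\{0,\dots,n-1\}$, $\alpha\in C$, and $(w_1,\dots,w_s)$ is on the list. Each entry $w(m)$ is less than $n$, and $D_m+\tau\Delta$ has degree less than $2n$. This gives the stated bounds.

Fix $P$. By the trace duality used for~\eqref{eq:dual}, it suffices to prove that $\sum_{u\in\cU}\cO(u)=O^n$. By Nakayama's lemma, this may be checked in $\kappa^n$. Let $\Omega$ be the fraction field of the group algebra $\kappa[X^r\mid r\in\QQ]$. Define a multiplicative map $\ini\colon\bar K\longrightarrow\Omega$ by $\ini(0)=0$ and
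\[
\ini(a)=\big(a\pi^{-v(a)}\bmod\fm\big)\,X^{v(a)}\qquad\text{for }a\neq0\,.
\]
For $a\neq b$, one has $\ini(a)\neq\ini(b)$ if and only if $v(a-b)=\min\{v(a),v(b)\}$. We apply $\ini$ to vectors coordinatewise. By Lemma~\ref{lem:ore}, the image of $\cO(u)$ in $\kappa^n$ is a subalgebra that separates any two coordinates separated by $\ini(u)$. A subalgebra of $\kappa^n$ consists of all vectors that are constant on the blocks of some partition. Hence $\ini(u)$ lies in the $\Omega$-span of this image, and it suffices to show that the vectors $\ini(u)$, for $u\in\cU$, span $\Omega^n$.

Fix $i$. The $n$ values of $\tau$ are distinct in $K$, so we may choose $\tau$ such that $D_m(y_i)+\tau\Delta\neq0$ for $1\le m\le n-1$. For $j\neq i$, set
\[
\rho_{jm}=\frac{\ini(D_m(y_j)+\tau\Delta)}{\ini(D_m(y_i)+\tau\Delta)}\,.
\]
Since $n!$ is a unit, Lemma~\ref{lem:thom} shows that $\rho_{jm}\neq1$ for some $m$. Therefore
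\[
H_j=\Big\{w\in\ZZ^{n-1}\ \Big|\ w(m)=0\text{ if }\rho_{jm}=0\,,\text{ and }\prod_{\rho_{jm}\neq0}\rho_{jm}^{w(m)}=1\Big\}
\]
is a proper subgroup. Some tuple $(w_1,\dots,w_s)$ on the list is contained in none of the $n-1$ subgroups $H_j$. The vectors $z_l=\ini(u_{\tau,w_l})$ then separate the $i$-th coordinate from each of the others, so the $\Omega$-algebra they generate contains the $i$-th standard basis vector. By Lemma~\ref{lem:monomials}, that algebra is spanned by the $z^\alpha$ with $\alpha\in C$. Each of these is $\ini(u)$ for some $u\in\cU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}\,\textup{(2)}]
We may assume that $1\in\cG$. Let $\pi$ be a uniformizer and $M$ a large integer, and set
\[
F=(Y^p-bY-a)\prod_{j=1}^{n-p}(Y-1-\pi^j)\,,\qquad a=\pi^{pM},\quad b=\pi^{M^2}\,.
\]
The first factor is comaximal with the others, so $R'=A[Y]/(Y^p-bY-a)$ is a direct factor of $R$. In $K\otimes_AR'$, the element $z=y/\pi^M$ satisfies
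\[
z^p-\pi^{M^2-(p-1)M}z-1=0\,.
\]
For large $M$ this equation is separable, so $\Delta\neq0$. The ring $S=A[z]$ contains $R'$ and is local, with maximal ideal $(\pi,z-1)$. Its defining polynomial lies in the square of the ideal $(\pi,Z-1)$ of $A[Z]$. Hence the one-dimensional ring $S$ is not regular, and so is not normal.

The coefficients of $F$ are polynomials in $a$ and $b$ that do not depend on $M$, and $a=y^p-by$ in $R'$. Thus the image in $R'$ of each $g\in\cG$ has the form
\[
\sum\gamma_{ij}\,y^ib^j=\sum\gamma_{ij}\,\pi^{iM+jM^2}z^i\,,
\]
with $\gamma_{ij}\in A$ independent of $M$. For large $M$, the nonzero scalars $\gamma_{ij}\pi^{iM+jM^2}$ have distinct valuations. The image of $g$ is therefore zero or a power of $\pi$ times a unit of $S$.

Let $W$ be a finitely generated $\bar R$-module with $R\subseteq W\subseteq L$, and suppose that $W$ is generated over $R$ by $K$-multiples of elements of $\cG$. Its projection $W'$ to $K\otimes_AR'$ is then generated over $R'$ by finitely many elements, each a power of $\pi$ times a unit of $S$. If $\pi^d$ is the least power that occurs, then $\pi^d\bar S\subseteq W'\subseteq\pi^dS$, contradicting $S\neq\bar S$.

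Taking $W=\bar R$ proves the last assertion. If $D\bar R=\bigcap_g(J_gR:_Rg)$, then $\bar R$ is the trace dual of the lattice $W=\sum_gJ_g^{-1}gR$. But then $W$ is the trace dual of $\bar R$, hence an $\bar R$-module, and we have the same contradiction.
\end{proof}

In mixed characteristic, Remark~\ref{rem:mixed} still bounds the number of steps in terms of $n$. In equal characteristic $p\le n$, repeated use of the Frobenius map cannot be avoided.

\begin{proposition}
\label{prop:wild}
Let $k$ be the perfect closure of $\FF_p(t)$, and $k_i=\FF_p(t^{1/p^i})$. For $q=p^e$ with $e\ge1$, set
\[
R=k[x,y]/(y^p-x^{(p-1)q}y-t)\,.
\]
Then $\bar R$ is not generated as an $R$-algebra by elements of $k_{e-1}(x)[y]$. Thus any algorithm that computes $\bar R$ from the defining equation, by field operations and $p$-th roots in $k$, extracts at least $e$ roots. The chain of~\cite{SS} reaches $\bar R$ in at most $e+2$ steps.
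\end{proposition}

\begin{proof}
Set $z=y/x^q$ and $\theta_i=t^{1/p^i}x^{-pq/p^i}$ for $0\le i\le e$. Then $z^p-z=\theta_0$ and $\theta_i^p=\theta_{i-1}$. Hence $\sigma=z-\theta_1-\dots-\theta_e$ satisfies $\sigma^p-\sigma=t^{1/q}x^{-p}$, and $x\sigma$ is integral over $k[x]$. We have
\[
x\sigma=\xi-t^{1/q}x^{1-p}\qquad\text{with }\xi\in L'=k_{e-1}(x)[y]\,.
\]
If $\bar R$ were generated by elements of $L'$, it would equal $k\otimes_{k_{e-1}}(\bar R\cap L')$. Since $1$ and $t^{1/q}$ are linearly independent over $k_{e-1}$, this would force $x^{1-p}\in\bar R$, which is false. Starting from $k_0$, fewer than $e$ root extractions produce only elements of $k_{e-1}$.

The proof of~\cite[Theorem~1.1]{SS} shows that the chain there reaches $\bar R$ at step $r$ as soon as $p^r$ exceeds the value of $D$ under each Rees valuation of $DR$. Here $D=-x^{(p-1)q}$, and these values are at most $p(p-1)q<p^{e+2}$.
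\end{proof}

Sums, products, intersections and colons of ideals defined over $k_i$ are defined over $k_i$, and their preimages under Frobenius are defined over $k_{i+1}$. Any chain built from these operations therefore needs at least $e$ Frobenius steps on this ring. Multiplying the equation by $\prod_{j=1}^{n-p}(y-x^j)$ gives the same lower bound in each degree $n\ge p$.

\section{Implementation and examples}

There is no need to list all the words. At a given prime, the following procedure selects $n$ of them that suffice.

\medskip\noindent\textbf{Input:} The polynomial $F$, and the valuation $v=v_P$ of a height one prime.

\medskip\noindent\textbf{Output:} Elements $b_1,\dots,b_n$ of $R$, each a power of $y$ times a word, together with their weights.

\medskip\noindent\textbf{Procedure:} Start with $\cB=\{1,y,\dots,y^{n-1}\}$, all of weight $0$. For $m=1,\dots,n-1$, do the following.
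\begin{enumerate}
\item Compute the characteristic polynomial of $D_m$, its Newton polygon, and the elements $h_k(D_m)$.
\item Write the products $b\,h_k(D_m)$, for $b\in\cB$ and $k\ge0$, as the rows of a matrix in the basis $1,y,\dots,y^{n-1}$. Give each row the weight $\nu_P(b)+\nu_P(D_m,k)$.
\item For each column in turn, choose as pivot, among the rows not yet chosen, one that minimizes $v(\text{entry})-\text{weight}$. Use it to clear this column in the other unchosen rows, leaving the weights unchanged.
\item Replace $\cB$ by the $n$ original products whose rows were chosen.
\end{enumerate}

\begin{proposition}
\label{prop:cost}
The procedure uses $O(n^5)$ field operations and evaluations of $v$. The elements $\pi^{-\lfloor\nu_P(b_l)\rfloor}b_l$ form an $A_P$-basis of a ring between $R_P+N\bar R_P$ and $\bar R_P$. In particular, they form a basis of $\bar R_P$ if $\mu!$ is a unit in $A_P$.
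\end{proposition}

\begin{proof}
Scale each element, and each row, by $\pi^{-\text{weight}}$. We claim that after round $m$ the scaled set $\cB$ is an $O$-basis of $O[y]\cO(D_1)\cdots\cO(D_m)$. By induction, the scaled rows in~(2) generate this module, which has rank $n$. By the choice of pivots, the operations in~(3) are elementary row operations over $O$ on the scaled rows. At the end the unchosen rows are zero, and the chosen rows differ from their originals by a unitriangular matrix over $O$. This proves the claim. The final set is thus a basis of $\Lambda$, and~\eqref{eq:order} applies. Each round involves one characteristic polynomial, $O(n^2)$ multiplications in $L$, and elimination in a matrix of size at most $n^2\times n$, for a total of $O(n^4)$ operations.
\end{proof}

This count depends neither on the characteristic nor on $v(\Delta)$. By~\eqref{eq:dual}, the $n$ words found at each prime containing $\Delta$ are the only ones needed in Remark~\ref{rem:ideals} to obtain the last module of the chain.

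\begin{corollary}
\label{cor:bits}
Let $A=\ZZ$, and suppose that a prime $p$ and the coefficients of $F$ have at most $\beta$ bits. Then a basis of $\bar R_{(p)}$ can be computed in $n^{O(1)}\beta^{1+o(1)}$ bit operations, for small as well as large $p$.
\end{corollary}

\begin{proof}
The elements of $\cB$ are specializations of integer polynomials whose degrees and coefficient lengths are $n^{O(1)}$, and the entries that occur during elimination are quotients of minors. All numbers therefore have $n^{O(1)}\beta$ bits. The same holds for the powers $p^{\lfloor\nu_P(b_l)\rfloor}$, and for the multiplication table of the resulting order. Rational arithmetic and $p$-adic valuations take quasi-linear time. If $p>n$, we are done.

If $p\le n$, the order has colength at most $n^2\log_2n$ in $\bar R_{(p)}$. It is made maximal by at most that many rounds of the Pohst--Zassenhaus algorithm \cite[Section~6.1]{HCohen}. Each round consists of linear algebra over $\FF_p$ and a change of basis whose entries have $O(\log n)$ bits. It costs $n^{O(1)}$ arithmetic operations and lengthens the entries of the multiplication table by $O(\log n)$ bits.
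\end{proof}

The bound of~\cite[Theorem~1]{PW} over $\ZZ$ contains a term that is quadratic in the logarithm of the index, caused by small residue characteristics. For fixed $n$, Corollary~\ref{cor:bits} removes this term; its dependence on $n$, however, is much worse than theirs. We have not run machine comparisons, and the examples below are worked by hand.

\begin{example}
Let $F=Y^2-x^{2r+1}$ over $A=\QQ[x]$. The only nonempty word is $h_1(D)=2y$, which has weight $r+\frac12$ at $x$. Hence
\[
\bar R=\frac1y\,(x^{r+1}R:_Ry)=\frac1y\,(y,x^{r+1})=R+R\,\frac{y}{x^r}\,.
\]
De Jong's algorithm adjoins $y/x,\ y/x^2,\dots,y/x^r$ in $r$ successive steps.
\end{example}

\begin{example}
Consider the ring $R=k[x,y,s,t]/(x^2s-y^2t)$ of \cite[Example~2.1]{SS}, where $k$ is a field of characteristic other than $2$ and $3$. With $w=t-y$ and $A=k[x,s,w]$, we have
\[
F=Y^3+wY^2-sx^2\,,\qquad\Delta=sx^2\delta\,,\qquad\delta=4w^3-27sx^2\,.
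\]
Triple roots occur only in codimension two, so $\mu=2$, and by Remark~\ref{rem:fewer} only $D=y(y+2t)$ is needed. Its characteristic polynomial is $T^3-w^2T^2+\Delta$. At the primes $x$, $s$, $\delta$, the word $h_1(D)$ has weight zero, while $h_2(D)=-\Delta/D$ has weights $1$, $\frac12$, $\frac12$. The ideal attached to the latter is $(xs\delta)$, and so
\[
\bar R=V_1=\frac1DR\ \cap\ \frac1xR=\frac1x\,(xR:_RD)=R+R\,\frac{yt}{x}\,.
\]
The computation is the same in characteristic zero and in each characteristic $p\ge5$.
\end{example}

\begin{example}
\label{ex:sharp}
The bound in Theorem~\ref{thm:main}\,(2) is sharp. Let $A=\QQ[x]_{(x)}$ and $r\ge1$, and let $F$ have the $n=\mu=2^r$ roots
\[
y_\epsilon=\epsilon_1x+\epsilon_2x^2+\dots+\epsilon_rx^r\,,\qquad\epsilon\in\{\pm1\}^r\,.
\]
The value $D_m(y_\epsilon)$ is the elementary symmetric function of degree $n-m$ in the differences $y_\epsilon-y_{\epsilon'}$. For each $l$, exactly $2^{r-l}$ of these differences have lowest term $2\epsilon_lx^l$. For $1\le m\le n-1$, the lowest term of $D_m(y_\epsilon)$ is therefore
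\[
\binom{2^{r-l}}{d}\,(2\epsilon_lx^l)^d\prod_{j<l}(2\epsilon_jx^j)^{2^{r-j}}\,,
\]
where $l$ and $d$ depend only on $m$. The exponents in the product are even, so this term involves only the sign $\epsilon_l$. It follows that all weights are integers, and that modulo $x$ each scaled element $h_k(D_m)$ is a function of one sign.

Since $y_\epsilon\equiv0$ modulo $x$, each generator of $\Lambda_{r-1}$ reduces to a function of at most $r-1$ signs. Such a function is orthogonal to $\epsilon_1\cdots\epsilon_r$. By~\eqref{eq:dual}, the element $f\in L$ with $f(y_\epsilon)=\epsilon_1\cdots\epsilon_r/x$ lies in $V_{r-1}$. It is not integral, so $V_{r-1}\neq V_r=\bar R$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BM}
B. J. Birch and J. R. Merriman, \emph{Finiteness theorems for binary forms with given discriminant}, Proc. London Math. Soc. (3) \textbf{24} (1972), 385--394.

\bibitem{HCohen}
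H. Cohen, \emph{A course in computational algebraic number theory}, Grad. Texts in Math. \textbf{138}, Springer-Verlag, Berlin, 1993.

\bibitem{Cohen}
P. J. Cohen, \emph{Decision procedures for real and $p$-adic fields}, Comm. Pure Appl. Math. \textbf{22} (1969), 131--151.

\bibitem{CR}
M. Coste and M.-F. Roy, \emph{Thom's lemma, the coding of real algebraic numbers and the computation of the topology of semi-algebraic sets}, J. Symbolic Comput. \textbf{5} (1988), 121--129.

\bibitem{deJong}
T. de Jong, \emph{An algorithm for computing the integral closure}, J. Symbolic Comput. \textbf{26} (1998), 273--277.

\bibitem{Denef}
J. Denef, \emph{The rationality of the Poincar\'e series associated to the $p$-adic points on a variety}, Invent. Math. \textbf{77} (1984), 1--23.

\bibitem{EMN}
L. El Fadil, J. Montes, and E. Nart, \emph{Newton polygons and $p$-integral bases}, arXiv:0906.2629.

\bibitem{FGS}
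M. A. Forbes, S. Ghosh, and N. Saxena, \emph{Towards blackbox identity testing of log-variate circuits}, in: ICALP 2018, LIPIcs \textbf{107}, Art.~54.

\bibitem{GLS}
G.-M. Greuel, S. Laplagne, and F. Seelisch, \emph{Normalization of rings}, J. Symbolic Comput. \textbf{45} (2010), 887--901.

\bibitem{GMN}
J. Gu\`ardia, J. Montes, and E. Nart, \emph{Higher Newton polygons and integral bases}, J. Number Theory \textbf{147} (2015), 549--589.

\bibitem{Leonard}
D. A. Leonard, \emph{The Qth-power algorithm in characteristic $0$}, arXiv:1301.6104.

\bibitem{LP}
D. A. Leonard and R. Pellikaan, \emph{Integral closures and weight functions over finite fields}, Finite Fields Appl. \textbf{9} (2003), 479--504.

\bibitem{PW}
A. Poteaux and M. Weimann, \emph{Fast integral bases computation}, arXiv:2405.13577.

\bibitem{SS}
A. K. Singh and I. Swanson, \emph{An algorithm for computing the integral closure}, Algebra Number Theory \textbf{3} (2009), 587--595; arXiv:0901.0871.

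\bibitem{TZ}
S.-L. Tan and D.-Q. Zhang, \emph{The determination of integral closures and geometric applications}, Adv. Math. \textbf{185} (2004), 215--245.

\bibitem{Vasconcelos}
W. Vasconcelos, \emph{Divisorial extensions and the computation of integral closures}, J. Symbolic Comput. \textbf{30} (2000), 595--604.
\end{thebibliography}
\end{document}
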